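\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\T{\mathbb{T}}
\def\E{\mathrm{E}}
\def\tr{\mathop{\rm tr}}
\def\Var{\mathop{\rm Var}}
\def\vep{\varepsilon}
\def\limd{\stackrel{\rm d}{\longrightarrow}}

\begin{document}

\title{Exact Gaussian maximum likelihood for long-range dependent\\ linear random fields on $\Z^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the exact Gaussian maximum likelihood estimator of the spectral parameters of a long-range dependent linear random field on $\Z^d$ is consistent and asymptotically normal, at the square root of the sample size, in every dimension $d$. The spectral density may be anisotropic and may have poles or zeros at fixed points, curves or hypersurfaces. The mean may contain finitely many arbitrary regressors. For Gaussian fields the model is locally asymptotically normal and the estimator is efficient. If the spectral density is bounded below, no smoothness in the frequency is needed and the field may be observed on any van Hove sequence of sets. This carries Dahlhaus' efficiency theorem from time series to random fields. The proof compares two orthogonal projections in the Hilbert--Schmidt norm.
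\end{abstract}

{\small\noindent {\it Keywords:} long-range dependence; linear random field; maximum likelihood; local asymptotic normality; multilevel Toeplitz matrix; edge effect}

\section{Introduction}

Consider a linear random field (RF)
\begin{equation}\label{X}
X(t)=\sum_{s\in\Z^d}a(t-s)\vep(s),\qquad t\in\Z^d,
\end{equation}
with real square summable coefficients and i.i.d.\ innovations such that $\E\vep=0$, $\E\vep^2=1$ and $\kappa_4:=\E\vep^4-3<\infty$. Every centered stationary Gaussian RF with a spectral density has the law of such a field. Suppose that the spectral density $f_0(x)=|\sum_s a(s)e^{-is\cdot x}|^2$ is the member $f_{\theta_0}$ of a family $\{f_\theta;\theta\in\Theta\subset\R^m\}$. On a set $\Lambda\subset\Z^d$ of $N$ points we observe the vector
\[
Y=D\beta_0+X,
\]
where $D$ is a known $N\times r$ matrix of rank $r\ge0$. The {\it exact Gaussian maximum likelihood estimator} (MLE) $(\hat\theta,\hat\beta)$ minimizes
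\begin{equation}\label{L}
L(\theta,\beta):=\log\det T(f_\theta)+(Y-D\beta)'T(f_\theta)^{-1}(Y-D\beta),
\end{equation}
where $T(f):=\big(\int e^{i(s-t)\cdot x}f(x)\,dx\big)_{s,t\in\Lambda}$. The problem is to find its limit distribution when $X$ is long-range dependent (LRD), that is, when $f_0$ is unbounded.

For $d=1$ the answer is known. Whittle's approximation to \eqref{L} was treated in \cite{FT,GS}. Dahlhaus \cite{D89} proved that the exact MLE of an LRD Gaussian series is asymptotically normal and efficient. Extensions to regression, to spectral zeros and to local asymptotic normality (LAN) are in \cite{D95,LRR,CGLL,TYZ}. The main step in this theory is to approximate $T(f)^{-1}$ by $T(1/f)$, using the behaviour of $f$ and its derivative near one singular frequency.

For $d\ge2$ there are two obstacles. First, Whittle's estimator has an edge bias which is not negligible at the rate $N^{-1/2}$ \cite{Guy}. Tapering removes this bias for weakly dependent RFs with $d\le3$ \cite{DK}. Second, spectral singularities are much more varied: they may have different orders in different directions, or fill a hypersurface. The general theorem on the exact MLE for RFs \cite{MM} requires covariance matrices of bounded norm, which excludes LRD. For LRD RFs, the results known to us concern Whittle-type or least squares estimators in particular classes of models \cite{LL,Boi,BGS,GLM}. To our knowledge, the analogue of Dahlhaus' theorem has remained open in every dimension $d\ge2$. It was not known even for the basic anisotropic model
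\begin{equation}\label{aniso}
f_\theta(x)=\Big(\sum_{j=1}^d c_j|x_j|^{\alpha_j}\Big)^{-1},\qquad
\theta=(c,\alpha)\in(0,\infty)^{2d},\qquad \sum_{j=1}^d\frac1{\alpha_j}>1 .
\end{equation}

We prove this analogue in all dimensions. Put
\begin{equation}\label{Gamma}
h:=\nabla_\theta\log f_\theta\big|_{\theta=\theta_0},\qquad
\Gamma:=\int hh',\qquad \bar h:=\int h .
\end{equation}
Under the assumptions of Sec.~2.1,
\begin{equation}\label{CLT}
\sqrt N(\hat\theta-\theta_0)\ \limd\ \mathcal N\big(0,\ 2\Gamma^{-1}+\kappa_4\Gamma^{-1}\bar h\bar h'\Gamma^{-1}\big).
\end{equation}
For Gaussian RFs, $2\Gamma^{-1}$ is the information bound. The limit is free of edge effects and does not depend on the shape of $\Lambda$ or on the regressors. The result also applies when $d=1$, where it allows several singular frequencies and non-Gaussian innovations.

We do not approximate $T(f_0)^{-1}$. The observations span an $N$-dimensional subspace of the Hilbert space generated by the innovations, and so do the $\vep(t)$, $t\in\Lambda$. We show that the projections onto these two subspaces are at Hilbert--Schmidt distance $o(N^{1/2})$. The exact score is a {\it centered} quadratic form in the innovations, so this crude estimate is enough to find its limit.

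Sec.~2 states the assumptions and expresses Toeplitz matrices through projections. Sec.~3 contains the comparison of projections, together with norm and trace estimates. The main result is formulated in Sec.~4 and proved in Sec.~5.

Our assumptions let the orders of the singularities depend on $\theta$, but in general not their positions. Estimating the position of a pole is a different problem, which is non-regular already for $d=1$ \cite{GHR}, and we do not treat it. For non-Gaussian RFs we make no claim of efficiency.

\smallskip

{\it Notation.} Integrals without a domain are over $\T^d=[-\pi,\pi]^d$ with respect to the uniform probability $dx$, and $|E|$ is the measure of $E\subset\T^d$. We write $e_t(x):=e^{it\cdot x}$. For matrices and operators, a prime is the transpose, $\|\cdot\|_s$ is the Schatten $s$-norm and $\|\cdot\|$ is the operator norm. Positive constants $C,c$ do not depend on $\Lambda$ and may change between formulas.

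\section{Preliminaries}

\subsection{Sampling regions and spectral densities}

Let $\partial\Lambda$ be the set of points of $\Lambda$ at $\ell^\infty$-distance 1 from its complement. Throughout, $\Lambda=\Lambda_n$ is a {\it van Hove sequence}: $|\partial\Lambda|/N\to0$. The index $n$ is suppressed and $r$ is fixed.

\begin{defn}\label{reg}\rm
A family $\mathcal F$ of spectral densities is {\it regular} if it is bounded in $L^p$ for some $p>1$ and satisfies one of the following conditions.

\smallskip
\noindent(R1) There is $c>0$ such that $f\ge c$ a.e.\ for all $f\in\mathcal F$.

\smallskip
\noindent(R2) There are $q,\kappa\in(0,1)$ such that $|\partial\Lambda|\le CN^{1-\kappa}$ and, for all $f\in\mathcal F$ and $y\in\R^d$,
\[
\int f^{-q}\le C,\qquad \big\|\sqrt{f(\cdot+y)}-\sqrt f\,\big\|_{L^2}\le C|y|^\kappa .
\]
\end{defn}

The condition on $\Lambda$ in (R2) holds for rectangles with sides $\lfloor\lambda^{\gamma_j}\rfloor$, $\lambda\to\infty$, whatever the exponents $\gamma_j>0$. We make the following assumptions on the model.

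\smallskip
\noindent(A1) $\Theta$ is compact and $\theta_0$ is an interior point. The densities $f_\theta$ are even. For a.e.\ $x$, the function $\theta\mapsto f_\theta(x)$ is positive and continuous. Moreover $\int\sup_\Theta(f_\theta+|\log f_\theta|)<\infty$, and $f_\theta\ne f_0$ in $L^1$ for $\theta\ne\theta_0$.

\smallskip
\noindent(A2) For every $s<\infty$ there is a closed ball $U$ centered at $\theta_0$ on which $\theta\mapsto f_\theta(x)$ is $C^3$ for a.e.\ $x$, and such that
\[
H_U:=\sup_{\theta\in U}\Big(\frac{f_0}{f_\theta}+\frac{f_\theta}{f_0}+\sum_{1\le|\mu|\le3}\frac{|\partial^\mu_\theta f_\theta|}{f_\theta}\Big)\ \in\ L^s .
\]
The matrix $\Gamma$ is invertible.

\smallskip
\noindent(A3) The family $\{f_\theta;\theta\in U_0\}$ is regular for some neighbourhood $U_0$ of $\theta_0$.

\begin{ex}\label{ex1}\rm
Take \eqref{aniso}, with $\Theta$ a compact set of admissible parameters and $\theta_0$ in its interior. Locally in $\theta$ we have $c\le f_\theta\le C(\sum_j|x_j|^{\alpha_j+\eta})^{-1}$, and the last function lies in $L^p$ for small $\eta>0$ and $p>1$ close to 1. Put $w:=1+\sum_j|\log|x_j||$. Then $|\nabla_\theta\log f_\theta|\le Cw$ and $|\partial^\mu_\theta f_\theta|/f_\theta\le Cw^3$ for $|\mu|\le 3$. Hence $H_U\le Cw^3+e^{Cw\,{\rm diam}\,U}$, which is in $L^s$ when $U$ is small. The functions $|x_j|^{\alpha_j}$ and $|x_j|^{\alpha_j}\log|x_j|$, $1\le j\le d$, are linearly independent, so $\Gamma$ is invertible. Thus (A1)--(A3) hold for every van Hove sequence.
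\end{ex}

\begin{ex}\rm
Let $f_\theta=g_\theta|Q|^{-2\delta}$, where $Q\ne0$ is a fixed trigonometric polynomial with real coefficients and $\delta\in\R$ is a component of $\theta$. Suppose that $g_\theta$ is even, uniformly Lipschitz in $x$, bounded away from zero, and has bounded continuous $\theta$-derivatives up to order 3. Suppose also that the family is bounded in some $L^p$, $p>1$. A small negative power of $|Q|$ is integrable, which gives the integrability conditions in (A1), (A2) and (R2). To get the H\"older condition in (R2), use the gradient bound on $\{|Q|>|y|^\eta\}$, with $\eta$ small, and H\"older's inequality on the complement. So poles and zeros of arbitrary admissible order along $\{Q=0\}$ are allowed. Identifiability and the invertibility of $\Gamma$ depend on the choice of $g_\theta$.
\end{ex}

\subsection{Toeplitz matrices and projections}

Let $\mathcal P:={\rm span}\{e_t;t\in\Lambda\}$. Let $\phi\in L^2$ be nonzero a.e., with $f=|\phi|^2$ even. Denote by $P_\phi$ the orthogonal projection of $L^2$ onto $\phi\mathcal P$, and put $\Pi:=P_1$. The map
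\begin{equation}\label{iso}
z\ \mapsto\ \phi\sum_{t\in\Lambda}\big(T(f)^{-1/2}z\big)_t\,e_t
\end{equation}
is an isometry of $\mathbb C^N$ onto $\phi\mathcal P$. Let $g$ be real and even, with $fg\in L^1$. Under \eqref{iso}, the quadratic form $\psi\mapsto\int g|\psi|^2$ on $\phi\mathcal P$ has the matrix
\[
B_f(g):=T(f)^{-1/2}T(fg)T(f)^{-1/2}.
\]
We write $P_\phi gP_\phi$ for the corresponding operator on $L^2$. Finally, let
\[
\nu_f(dx):=N^{-1}\sum_{i=1}^N|\psi_i(x)|^2dx,
\]
where $(\psi_i)$ is an orthonormal basis of $\phi\mathcal P$. This probability measure depends only on $f$ and $\Lambda$, and $\nu_1=dx$.

\begin{prop}\label{basic}
(i) $\tr B_f(g)=N\int g\,d\nu_f$, and $\|B_f(g)\|_s^s\le N\int|g|^sd\nu_f$ for $s\ge1$.

\smallskip\noindent
(ii) $\nu_f(dx)\le f(x)\,dx/\lambda_{\min}(T(f))$.

\smallskip\noindent
(iii) If $K$ is a real symmetric operator of finite rank on $\ell^2(\Z^d)$, then $\E\,\vep'K\vep=\tr K$ and $\Var(\vep'K\vep)\le C\|K\|_2^2$.
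\end{prop}

\noindent{\it Proof.} (i) Choose the $\psi_i$ to diagonalize the form. The eigenvalues are $\int g|\psi_i|^2$; apply Jensen's inequality to each of them.

(ii) The density of $\nu_f$ equals $N^{-1}f\,v^*T(f)^{-1}v$, where $v=(e_t(x))_{t\in\Lambda}$ satisfies $|v|^2=N$.

(iii) The variance equals $2\|K\|_2^2+\kappa_4\sum_sK_{ss}^2$. \hfill$\Box$

\section{Limits of Toeplitz matrices with singular symbols}

\begin{thm}\label{toep}
(i) For every $\phi$ as above,
\[
\|P_\phi-\Pi\|_2=o(N^{1/2}),\qquad \nu_f\to dx\ \mbox{ in total variation}.
\]
(ii) For every regular family $\mathcal F$ there are $s_*\ge1$ and $C$ such that
\begin{equation}\label{avram}
\|B_f(g)\|_s\le CN^{1/s}\|g\|_{L^{ss_*}},\qquad f\in\mathcal F,\quad s\ge1 .
\end{equation}
(iii) Let $f=|\phi|^2\in\mathcal F$. If $g\in L^{2s_*}$, then
\begin{equation}\label{HS}
\|P_\phi gP_\phi-\Pi g\Pi\|_2=o(N^{1/2}).
\end{equation}
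If $g_1,\dots,g_k\in L^{ks_*}$, then
\begin{equation}\label{trace}
N^{-1}\tr\prod_{j=1}^kT(f)^{-1}T(fg_j)\ \to\ \int g_1\cdots g_k .
\end{equation}
\end{thm}

\begin{rem}\rm
For an interval in $\Z$, the density of $\nu_f$ is $f$ times the normalized reciprocal Christoffel function, whose convergence is studied in \cite{MNT,Sim}. For $f=1$, \eqref{avram} holds with $s_*=1$ and is Avram's inequality \cite{Avr}. For $d=1$ and power-type symbols, limits such as \eqref{trace} are the main tool of \cite{D89,LRR}.
\end{rem}

\noindent{\it Proof.} (i) Both projections have rank $N$, so
\[
\|P_\phi-\Pi\|_2^2=2N-2\tr(P_\phi\Pi)=2\sum_{t\in\Lambda}{\rm dist}(e_t,\phi\mathcal P)^2 .
\]
Let $Q$ be a trigonometric polynomial with frequencies in $[-R,R]^d$. If the lattice cube of radius $R$ around $t$ lies in $\Lambda$, then $\phi Qe_t\in\phi\mathcal P$. At most $(2R+1)^d|\partial\Lambda|$ points of $\Lambda$ fail this condition. Therefore
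\begin{equation}\label{key}
\|P_\phi-\Pi\|_2^2\le 2N\|\phi Q-1\|_{L^2}^2+2(2R+1)^d|\partial\Lambda| .
\end{equation}
The functions $\phi Q$ are dense in $L^2$. Indeed, if $\psi$ is orthogonal to all of them, then $\phi\bar\psi\in L^1$ has vanishing Fourier coefficients, so $\psi=0$. This proves the first claim. Since $P_\phi-\Pi$ has rank at most $2N$, for $E\subset\T^d$ we have
\begin{equation}\label{TV}
\big|\nu_f(E)-|E|\big|\le N^{-1}\|P_\phi-\Pi\|_1\le(2/N)^{1/2}\|P_\phi-\Pi\|_2 ,
\end{equation}
which proves the second.

\smallskip

(ii) It suffices to find $b\in(0,1]$ such that
\begin{equation}\label{power}
\nu_f(E)\le C|E|^b\qquad\mbox{for all measurable $E$ and all } f\in\mathcal F .
\end{equation}
Indeed, \eqref{power} and Markov's inequality give, for $G\ge0$,
\[
\int G\,d\nu_f=\int_0^\infty\nu_f(G>y)\,dy\le\int_0^\infty\min\big(1,\,C\|G\|_{L^{2/b}}^2\,y^{-2}\big)dy\le C\|G\|_{L^{2/b}} .
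\]
Then \eqref{avram} follows from Proposition \ref{basic}(i), for any $s_*\ge 2/b$. Let $p'=p/(p-1)$. We take $s_*\ge p'$, so that $fg\in L^1$ whenever the right side of \eqref{avram} is finite.

Under (R1) we have $\lambda_{\min}(T(f))\ge c$. So Proposition \ref{basic}(ii) and H\"older's inequality give \eqref{power} with $b=1/p'$.

Under (R2) we combine two bounds. For the first, put $\phi=\sqrt f$ and $\psi=\phi/(\phi^2+\tau^2)$, where $0<\tau\le1$. Then
\[
\|\phi\psi-1\|_{L^2}^2\le\int(\tau^2/f)^q\le C\tau^{2q}.
\]
The function $y\mapsto y/(y^2+\tau^2)$ is bounded by $1/(2\tau)$ and has Lipschitz constant $\tau^{-2}$. Hence the Fej\'er mean $Q$ of $\psi$, of order $R$ in each variable, satisfies $\|Q-\psi\|_{L^\infty}\le\tau^{-1}$ and $\|Q-\psi\|_{L^2}\le C\tau^{-2}R^{-\kappa}$. Interpolating,
\[
\|\phi(Q-\psi)\|_{L^2}\le\|\phi\|_{L^{2p}}\|Q-\psi\|_{L^{2p'}}\le C\tau^{-2}R^{-\kappa/p'} .
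\]
Take $\tau=R^{-\kappa/(4p')}$ and $R=\lceil N^{\kappa/(2d)}\rceil$. Now \eqref{key} and \eqref{TV} yield, for some $b_1>0$,
\begin{equation}\label{b1}
\nu_f(E)\le|E|+CN^{-b_1}.
\end{equation}

For the second bound, note that $|\{f\le\tau\}|\le C\tau^q\le1/(2N)$ if $\tau=cN^{-1/q}$ with $c$ small. Every $\chi\in\mathcal P$ with $\int|\chi|^2=1$ satisfies $|\chi|^2\le N$, and so $\int|\chi|^2f\ge\tau/2$. Thus $\lambda_{\min}(T(f))\ge cN^{-1/q}$, and Proposition \ref{basic}(ii) gives
\begin{equation}\label{b2}
\nu_f(E)\le CN^{1/q}|E|^{1/p'} .
\end{equation}
Using \eqref{b1} when $|E|\ge N^{-2p'/q}$ and \eqref{b2} otherwise, we obtain \eqref{power}.

\smallskip

(iii) By \eqref{avram}, which also holds for $f=1$, and H\"older's inequality for Schatten norms, we may truncate and assume that $g$ and the $g_j$ are bounded. Then \eqref{HS} is immediate from (i).

The trace in \eqref{trace} equals $\tr(P_\phi g_1P_\phi g_2\cdots P_\phi g_k)$. Replacing each $P_\phi$ by $\Pi$ changes it by $O(\|P_\phi-\Pi\|_1)=o(N)$. For bounded real $g$ with Fourier coefficients $\hat g$, dominated convergence gives
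\[
\|\Pi g(I-\Pi)\|_2^2=\sum_{u\in\Z^d}|\hat g(u)|^2\,|\Lambda\setminus(\Lambda+u)|=o(N).
\]
So the inner factors $\Pi$ can be removed one at a time, each at a cost $o(N)$. What remains is $\tr(\Pi g_1\cdots g_k\Pi)=N\int g_1\cdots g_k$. \hfill$\Box$

\section{The main result}

Let $(\hat\theta,\hat\beta)$ be any measurable minimizer of \eqref{L} over $\Theta\times\R^r$. Put
\[
G:=D'T(f_0)^{-1}D,\qquad \tilde\beta:=G^{-1}D'T(f_0)^{-1}Y .
\]
Thus $\tilde\beta$ is the best linear unbiased estimator of $\beta_0$ when $\theta_0$ is known, and its covariance is $G^{-1}$.

\begin{thm}\label{main}
Let $X$ be the linear RF \eqref{X}. Assume (A1)--(A3), and let the matrices $D$ of rank $r$ be arbitrary.

\smallskip\noindent
(i) $\hat\theta\to\theta_0$ in probability, and \eqref{CLT} holds.

\smallskip\noindent
(ii) $G^{1/2}(\hat\beta-\tilde\beta)\to0$ in probability.

\smallskip\noindent
(iii) Let $X$ be Gaussian, and let ${\rm P}_{\theta,\beta}$ be the law of $Y$. There are random vectors $(Z,Z_*)\limd\mathcal N\big(0,{\rm diag}(\Gamma/2,I_r)\big)$ such that, for all $u\in\R^m$ and $v\in\R^r$,
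\begin{equation}\label{LAN}
\log\frac{d{\rm P}_{\theta_0+N^{-1/2}u,\ \beta_0+G^{-1/2}v}}{d{\rm P}_{\theta_0,\beta_0}}
=u'Z+v'Z_*-\tfrac14u'\Gamma u-\tfrac12|v|^2+o_P(1).
\end{equation}
Moreover,
\begin{equation}\label{eff}
\sqrt N(\hat\theta-\theta_0)=2\Gamma^{-1}Z+o_P(1),\qquad G^{1/2}(\hat\beta-\beta_0)=Z_*+o_P(1).
\end{equation}
\end{thm}

Relations \eqref{LAN} and \eqref{eff} say that the model is LAN and that the MLE attains the bound of the H\'ajek--Le Cam convolution theorem; see \cite[Ch.~8]{vdV}.

Next we specialize to \eqref{aniso} with an unknown constant mean. Here the shape of $\Lambda$ affects the rate of $\hat\beta$, although it does not affect that of $\hat\theta$.

\begin{cor}\label{cor}
In the setting of Example \ref{ex1}, let $D=(1,\dots,1)'$ and $\Lambda=\prod_{j=1}^d\{1,\dots,\lfloor\lambda^{\gamma_j}\rfloor\}$, where $\gamma_j>0$ and $\lambda\to\infty$. Then the conclusions of Theorem \ref{main} hold, and the limit law of $\sqrt N(\hat\alpha-\alpha)$ does not depend on $\kappa_4$.

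Number the axes so that $\gamma_1\alpha_1\le\dots\le\gamma_d\alpha_d$ for the true parameter. Suppose that $\sum_{i<k}1/\alpha_i<1<\sum_{i\le k}1/\alpha_i$ for some $k$. Then
\begin{equation}\label{rate}
c\lambda^{\delta}\le G\le C\lambda^{\delta},\qquad
\delta:=\gamma_k\alpha_k\Big(\sum_{i\le k}\frac1{\alpha_i}-1\Big)+\sum_{i>k}\gamma_i .
\end{equation}
\end{cor}

\begin{rem}\rm
The proof shows that the variance of the sample mean is also of order $\lambda^{-\delta}$. The corresponding normalization of partial sums, and its dependence on the ordering of the $\gamma_j\alpha_j$, was found in \cite{PS} for $d=2$. For a related moving-average model with $d=3$ it was found in \cite{Sur}, whose three parameter regions correspond to $k=1,2,3$.
\end{rem}

\section{Proof of Theorem \ref{main} and Corollary \ref{cor}}

Let $A:=(a(t-s))_{t\in\Lambda,s\in\Z^d}$, so that $X=A\vep$ and $AA'=T(f_0)$. For an a.e.\ positive spectral density $f$, let $J_f$ be the orthogonal projection of $\R^N$ onto the orthogonal complement of the range of $T(f)^{-1/2}D$. Then $I-J_f$ has rank $r$, and
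\begin{equation}\label{prof}
\min_\beta\,(Y-D\beta)'T(f)^{-1}(Y-D\beta)=X'T(f)^{-1/2}J_fT(f)^{-1/2}X .
\end{equation}
Write $T_\theta=T(f_\theta)$, $J_\theta=J_{f_\theta}$ and $\xi_\theta=T_\theta^{-1/2}X$. The covariance matrix of $\xi_\theta$ is $W_\theta:=B_{f_\theta}(f_0/f_\theta)$. The estimator $\hat\theta$ minimizes
\[
L(\theta):=\log\det T_\theta+\xi_\theta'J_\theta\xi_\theta .
\]
We abbreviate $\xi=\xi_{\theta_0}$ and $J=J_{\theta_0}$. By Proposition \ref{basic}(iii), $|\xi|^2/N\to1$ in probability.

\medskip

\noindent{\it Proof of consistency.} We follow Wald's scheme \cite{Wald}, and first bound $L(\theta_0)$ from above. Let $g$ be even and bounded between two positive constants. Differentiating $\log\det T(g^y)$ in $y$ and using Theorem \ref{toep}(i),
\[
N^{-1}\log\det T(g)=\int_0^1\Big(\int\log g\,d\nu_{g^y}\Big)dy\ \to\ \int\log g .
\]
Take $g=\min(f_0,M)+\tau$. Since $f_0\le g+(f_0-M)_+$ and $T(g)\ge\tau I$, concavity of $\log\det$ gives
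\[
\log\det T(f_0)\le\log\det T(g)+N\tau^{-1}\int(f_0-M)_+ .
\]
Letting $N\to\infty$, then $M\to\infty$, and then $\tau\to0$, we conclude that
\begin{equation}\label{up}
N^{-1}L(\theta_0)\le\int\log f_0+1+o_P(1).
\end{equation}

Now fix $\theta_1\ne\theta_0$ and a neighbourhood $U_1$ of $\theta_1$ in $\Theta$. Put $g=\sup_{U_1}f_\theta\in L^1$. For $\theta\in U_1$ we have $T_\theta\le T(g)$. Hence, by \eqref{prof},
\[
\xi_\theta'J_\theta\xi_\theta\ge\vep'S\vep,\qquad S:=A'T(g)^{-1/2}J_gT(g)^{-1/2}A .
\]
The nonzero eigenvalues of $S$ are those of $J_gB_g(f_0/g)J_g$. This matrix dominates $J_gB_g(g_M)J_g$, where $g_M:=\min(f_0/g,M)$, and the eigenvalues of the latter are at most $M$. Let $S_M\le S$ be obtained by truncating the eigenvalues of $S$ at $M$. Then
\[
\tr S_M\ge N\int g_M\,d\nu_g-rM,\qquad \|S_M\|_2^2\le NM^2 .
\]
Proposition \ref{basic}(iii) and Theorem \ref{toep}(i) now give $N^{-1}\vep'S\vep\ge\int g_M-o_P(1)$.

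Next, the eigenvalues of $T_\theta$ are $\int f_\theta|\chi_i|^2$ for an orthonormal basis $(\chi_i)$ of $\mathcal P$, and $\sum_i|\chi_i|^2=N$. By Jensen's inequality, $\log\det T_\theta\ge N\int\log f_\theta$. Therefore
\[
N^{-1}\inf_{U_1}L\ \ge\ \inf_{\theta\in U_1}\int\log f_\theta+\int g_M-o_P(1).
\]
As $U_1$ shrinks to $\theta_1$ and $M\to\infty$, the deterministic part of the right side tends to $\int(\log f_{\theta_1}+f_0/f_{\theta_1})$. By (A1) this limit, possibly infinite, is strictly greater than $\int\log f_0+1$. Cover the complement of any open ball around $\theta_0$ by finitely many suitable sets $U_1$. Comparison with \eqref{up} shows that $\hat\theta\to\theta_0$ in probability.

\medskip

\noindent{\it The Hessian.} Let $s_*$ be given by Theorem \ref{toep}(ii) for the family in (A3), and put $\ell:=10m$. By (A2), choose $U\subset U_0$ with $H_U\in L^{2\ell s_*}$. The derivatives of $f_\theta$ are dominated on $U$ by $H_U^2f_0\in L^1$, so $T_\theta$ is $C^3$ there. Put
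\[
B_\mu:=T_\theta^{-1/2}(\partial^\mu T_\theta)T_\theta^{-1/2}=B_{f_\theta}(\partial^\mu f_\theta/f_\theta),\qquad 1\le|\mu|\le3 .
\]
By \eqref{avram}, if $B$ is $W_\theta$ or one of the $B_\mu$, then uniformly in $\theta\in U$
\begin{equation}\label{norms}
\|B\|_s\le CN^{1/s}\quad(1\le s\le\ell),\qquad \|B\|\le CN^{1/\ell}.
\end{equation}

Let the columns of $F$ be a basis of the orthogonal complement of the range of $D$. The matrix $M_\theta:=T_\theta^{-1/2}J_\theta T_\theta^{-1/2}$ equals $F(F'T_\theta F)^{-1}F'$, so $\partial_iM_\theta=-M_\theta(\partial_iT_\theta)M_\theta$. Consequently, a derivative of $L$ of order $k\in\{1,2,3\}$ is a fixed linear combination of terms
\[
\tr(B_{\mu_1}\cdots B_{\mu_j})\quad\mbox{and}\quad\xi_\theta'K\xi_\theta,\qquad
K=J_\theta B_{\mu_1}J_\theta\cdots B_{\mu_j}J_\theta,\quad 1\le j\le k .
\]
We estimate these by \eqref{norms} and H\"older's inequality. The traces are $O(N)$, and $|\E\,\xi_\theta'K\xi_\theta|\le\|W_\theta\|_2\|K\|_2\le CN$. For $j\le2$, Proposition \ref{basic}(iii) gives
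\[
\Var(\xi_\theta'K\xi_\theta)\le C\|W_\theta^{1/2}KW_\theta^{1/2}\|_2^2\le C\|W_\theta\|_4^2\|K\|_4^2\le CN .
\]
Also $\|K\|\le CN^{3/\ell}$ and $|\xi_\theta|^2\le\|W_\theta\|\,|\xi|^2\le CN^{1/\ell}|\xi|^2$. Thus, entrywise and uniformly on $U$,
\begin{equation}\label{three}
|\E\nabla^3L|\le CN,\qquad \Var(\nabla^2L)\le CN,\qquad \sup_U|\nabla^3L|=O_P(N^{1+4/\ell}).
\end{equation}

Take a net in $U$ with mesh $N^{-1/(2m)}$ and $O(N^{1/2})$ points. By Chebyshev's inequality and a union bound, the maximum of $|\nabla^2L-\E\nabla^2L|$ over the net is $o_P(N)$. Since $4/\ell<1/(2m)$, \eqref{three} extends this bound to all of $U$.

From now on the matrices $B_\mu$ are taken at $\theta_0$, so that $B_i=B_{f_0}(h_i)$. At this point
\[
\partial_i\partial_jL=\tr B_{ij}-\tr(B_iB_j)+\xi'J(B_iJB_j+B_jJB_i-B_{ij})J\xi .
\]
As $\xi$ has identity covariance and $I-J$ has rank $r$, the expectation is $\tr(B_iB_j)+O(N^{2/\ell})$. By \eqref{trace} this equals $N\Gamma_{ij}+o(N)$. Together with the first bound in \eqref{three}, we obtain
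\begin{equation}\label{hess}
|N^{-1}\nabla^2L(\theta)-\Gamma|\le C|\theta-\theta_0|+o_P(1)\qquad\mbox{uniformly in }\theta\in U .
\end{equation}

\medskip

\noindent{\it The score, and proof of \eqref{CLT}.} We have $-\partial_iL(\theta_0)=\xi'JB_iJ\xi-\tr B_i$. The matrix $JB_iJ-B_i$ has rank at most $2r$ and norm $O(N^{1/\ell})$. Hence
\begin{equation}\label{score}
-\partial_iL(\theta_0)=\xi'B_i\xi-\tr B_i+O_P(N^{1/\ell}).
\end{equation}
Write $\xi=O\vep$ with $O=T(f_0)^{-1/2}A$, and let $\phi(x)=\sum_sa(s)e^{-is\cdot x}$. The Fourier transform $z\mapsto\sum_s z(s)e_s$ sends the row $a(t-\cdot)$ of $A$ to $\phi e_t$. It therefore turns $O'$ into the isometry \eqref{iso}, and $O'B_iO$ into $P_\phi h_iP_\phi$. By \eqref{HS} and Proposition \ref{basic}(iii),
\begin{equation}\label{innov}
\xi'B_i\xi-\tr B_i=\sum_{s,t\in\Lambda}\hat h_i(s-t)\big(\vep(s)\vep(t)-{\bf 1}(s=t)\big)+o_P(N^{1/2}).
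\end{equation}

Let $g$ be a linear combination of the $h_i$. The variance of the corresponding sum in \eqref{innov} is at most $CN\int g^2$. To find its limit law, we may therefore replace $g$ by an even trigonometric polynomial close to it in $L^2$. Up to boundary terms of variance $o(N)$, the sum is then $\sum_{t\in\Lambda}\zeta(t)$, where
\[
\zeta(t):=\sum_u\hat g(u)\big(\vep(t)\vep(t+u)-{\bf 1}(u=0)\big).
\]
This is a stationary, finitely dependent RF with finite variance, and
\[
\sum_t{\rm Cov}(\zeta(0),\zeta(t))=2\int g^2+\kappa_4\Big(\int g\Big)^2 .
\]
Normalized sums of such a field over van Hove sets are asymptotically normal, with this variance; apply \cite{Bol} after truncation. We conclude that
\begin{equation}\label{scoreCLT}
-N^{-1/2}\nabla L(\theta_0)\ \limd\ \mathcal N(0,\,2\Gamma+\kappa_4\bar h\bar h').
\end{equation}

With probability tending to one, $\hat\theta$ is interior to $U$ and $\nabla L(\hat\theta)=0$. Taylor's formula, consistency and \eqref{hess} give
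\begin{equation}\label{lin}
\sqrt N(\hat\theta-\theta_0)=-\Gamma^{-1}N^{-1/2}\nabla L(\theta_0)+o_P(1).
\end{equation}
With \eqref{scoreCLT}, this proves part (i).

\medskip

\noindent{\it Proof of (ii).} Put $V:=T(f_0)^{-1/2}DG^{-1/2}$, so that $V'V=I_r$ and $VV'=I-J$. Put also $R_\theta:=B_{f_0}(f_\theta/f_0)^{-1}$. Then
\begin{equation}\label{betas}
G^{1/2}(\hat\beta-\beta_0)=(V'R_{\hat\theta}V)^{-1}V'R_{\hat\theta}\,\xi,\qquad G^{1/2}(\tilde\beta-\beta_0)=V'\xi .
\end{equation}
On $U$ we have $|f_\theta/f_0-1-(\theta-\theta_0)'h|\le C|\theta-\theta_0|^2H_U^2$. Fix $C_0$. By \eqref{avram} and \eqref{norms}, uniformly over $|\theta-\theta_0|\le C_0N^{-1/2}$,
\[
\Big\|R_\theta-I+\sum_i(\theta-\theta_0)_iB_i\Big\|=O(N^{-1+2/\ell}).
\]
Moreover $|\xi|=O_P(N^{1/2})$ and $\E|V'B_i\xi|^2\le r\|B_i\|^2\le CN^{2/\ell}$. Since $\ell\ge10$, it follows that uniformly over the same $\theta$
\begin{equation}\label{R}
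V'R_\theta V=I_r+o(1),\qquad V'R_\theta\xi=V'\xi+o_P(1).
\end{equation}
By part (i), $\hat\theta-\theta_0=O_P(N^{-1/2})$. So \eqref{betas} and \eqref{R} prove (ii).

\medskip

\noindent{\it Proof of (iii).} Put $Z:=-\frac12N^{-1/2}\nabla L(\theta_0)$ and $Z_*:=V'\xi$. The vector $\xi$ is now standard Gaussian. Hence $Z_*$ is standard Gaussian and independent of $Z$, which is a function of $J\xi$. By \eqref{scoreCLT} with $\kappa_4=0$, $(Z,Z_*)$ has the stated limit. Relation \eqref{eff} follows from \eqref{lin}, \eqref{betas} and (ii).

Let $L^0(\theta):=L(\theta,\beta_0)$, which is the contrast for the case $r=0$, and let $\theta=\theta_0+N^{-1/2}u$. The left side of \eqref{LAN} equals
\[
-\tfrac12\big(L^0(\theta)-L^0(\theta_0)\big)+v'V'R_\theta\xi-\tfrac12v'V'R_\theta Vv .
\]
By \eqref{score}, $-\frac12N^{-1/2}\nabla L^0(\theta_0)=Z+o_P(1)$. Applying \eqref{hess} to $L^0$, and \eqref{R} to the last two terms, gives \eqref{LAN}. This completes the proof of Theorem \ref{main}. \hfill$\Box$

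\medskip

\noindent{\it Proof of Corollary \ref{cor}.} The assumptions were checked in Example \ref{ex1}. Since $\sum_jc_j\partial_{c_j}\log f_\theta=-1$, we have $\Gamma^{-1}\bar h=-(c,0)$. So the term with $\kappa_4$ in \eqref{CLT} does not involve the components $\alpha$.

To prove \eqref{rate}, put
\[
\Psi(\rho):=\rho^{-1}\prod_{j=1}^d\max(\lambda^{\gamma_j},\rho^{1/\alpha_j}),\qquad \rho>0 .
\]
As a function of $\log\rho$, $\log\Psi$ is convex and piecewise linear. Its slopes are among the numbers $\sum_{i\le j}1/\alpha_i-1$, $0\le j\le d$, and none of these vanishes. The minimum is attained at $\rho_*=\lambda^{\gamma_k\alpha_k}$ and equals $\lambda^\delta$. In particular, $\sum_{n\in\Z}1/\Psi(2^n)\le C\lambda^{-\delta}$.

The variance $1/G$ of $\tilde\beta$ is at most that of the sample mean. Splitting $\T^d$ into the sets $\{2^{-n-1}<\sum_j|x_j|^{\alpha_j}\le2^{-n}\}$, we get
\[
\frac1G\le\Var\Big(N^{-1}\sum_{t\in\Lambda}X(t)\Big)\le C\int f_0(x)\prod_{j=1}^d\min\big(1,|\lambda^{\gamma_j}x_j|^{-2}\big)\,dx\le C\sum_{n\in\Z}\frac1{\Psi(2^n)}\le C\lambda^{-\delta}.
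\]

For the reverse bound, let $\omega$ be a smooth compactly supported function equal to 1 on $[0,1]$. Put $b_j:=\max(\lambda^{\gamma_j},\rho_*^{1/\alpha_j})$ and $\Omega:=\sum_{t\in\Z^d}e_t\prod_j\omega(t_j/b_j)$. For $z\in\R^\Lambda$ we have $\sum_tz_t=\int\bar\Omega\sum_tz_te_t$. By the Cauchy--Schwarz inequality,
\[
G=\sup_{z\ne0}\frac{(\sum_tz_t)^2}{z'T(f_0)z}\le\int\frac{|\Omega|^2}{f_0}.
\]
On $\T^d$ we have $|\Omega(x)|\le C_n\prod_jb_j(1+b_j|x_j|)^{-n}$ for every $n$. Hence
\[
G\le C\prod_{j=1}^db_j\sum_{j=1}^db_j^{-\alpha_j}\le C\Psi(\rho_*)=C\lambda^\delta ,
\]
which proves \eqref{rate}. \hfill$\Box$

\end{document}
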